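\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\piv}{\mathrm{piv}}
\newcommand{\sgauss}{\textup{\textsf{SGAUSS}}}
\newcommand{\construct}{\textup{\textsf{construct}}}
\newcommand{\query}{\textup{\textsf{query}}}

\title{A Direct Analysis of Gauss Elimination for Matrices\\
with One Short Random Block per Row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $m=(1-\eps)n$ linear equations over $\F_2$, each with a block of $L$
random coefficients at one of $n$ positions, chosen at random, and zeros
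elsewhere. Dietzfelbinger and Walzer (2019) proved that for a suitable
$L=\Oh((\log m)/\eps)$, Gauss elimination on the sorted rows succeeds with high
probability and makes $\Oh(m/\eps)$ row additions in expectation. Their proof
passes through a hashing process and a chain of couplings to results from
queuing theory, and they asked for a more direct one.

We give a short proof that works with the matrix alone. A union bound over
intervals of columns shows that the failure probability is at most
$n^2(1+\eps)^{1-L}$. Deleting one row leads to a recurrence that bounds the
expected number of row additions by $2m/\eps$, for every $L$. No Markov chain,
Poisson approximation or external theorem is needed. The guarantees of the
associated retrieval data structure follow.
\end{abstract}

\section{Introduction}

\subsection{Random Band Matrices}

Dietzfelbinger and Walzer~\cite{DW} introduced random matrices in which the
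nonzero entries of each row are confined to one short, randomly placed block.
Such matrices now underlie ribbon filters~\cite{DiW,DHSW} and oblivious
key-value stores~\cite{BPSY}. The main technical result about them,
\cite[Theorem~2]{DW}, makes two claims for load $1-\eps$. Blocks of length
$\Oh((\log m)/\eps)$ suffice for a simple Gaussian solver to succeed on $m$ rows
with high probability, and the solver is expected to make $\Oh(m/\eps)$ row
additions. Earlier work treats these claims as follows.

\begin{enumerate}[(1)]
\item In~\cite{DW} the solver is coupled to a variant of Robin Hood hashing with
  coin flips, and both claims are reduced to bounds on the number of keys that
  pass over a table cell. Three further couplings lead to a Poissonised process,
  to a Markov chain without coin flips, and to an M/D/1 queue. The mean and the
  tail of the queue length are quoted from the literature. The conclusion of
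  that paper raises the problem of finding a simpler, direct proof.
\item Dillinger and Walzer~\cite{DiW} give a solver that needs no sorting, and
  derive its guarantees from those of~\cite{DW}.
\item Dillinger, H\"ubschle-Schneider, Sanders and Walzer~\cite{DHSW} recast the
  analysis in terms of a ``ribbon diagonal'' running through the matrix. Its
  height above the border of the band takes the role of the queue
  length.\footnote{This line of work has a journal version~\cite{JACM}. We have
  not been able to consult its text, so our comparison refers
  to~\cite{DW,DiW,DHSW,W}.}
\item Walzer's survey~\cite{W} explains the result by way of a queue, again with
  mean and tail bounds taken from queuing theory.
\end{enumerate}

These accounts obtain both claims by following one quantity from column to
column. We prove the two claims separately, and then neither requires such a
process. Success is a property of the matrix and can be settled without looking
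at the solver. The cost is an expectation and can be bounded without knowing
whether the solver succeeds. The outcome is Theorem~\ref{thm:band}, which
contains \cite[Theorem~2]{DW}, for the same matrices and the same algorithm,
with explicit bounds valid for all parameters.

\subsection{Retrieval}

Let $S$ be a set of $m$ keys from a universe $\U$ and let
$f\colon S\to\{0,1\}$. A \emph{retrieval data structure} has an operation
\construct{}, which turns $f$ into a bit string, and an operation \query{}, which
recovers $f(x)$ from this string for any given $x\in S$. For $x\notin S$ any
answer is allowed. The principal application in~\cite{DW} is the following, which
we derive in Section~\ref{sec:retrieval}.

\begin{theorem}[{\cite[Theorem~1]{DW}}]\label{thm:retrieval}
Let $0<\eps<1$. On a word RAM with an oracle for fully random hash functions on
$\U$, there is a retrieval data structure with the following properties for every
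set of $m$ keys.
\begin{enumerate}[\upshape(i)]\setlength\itemsep{0em}
\item The probability that \construct{} fails is $\Oh(1/m)$.
\item The expected time for \construct{} is $\Oh(m/\eps^2)$.
\item At most $(1+\eps)m$ bits are stored.
\item A \query{} reads $\Oh(1/\eps)$ consecutive words and takes time
  $\Oh(1/\eps)$.
\end{enumerate}
\end{theorem}

\subsection{Model and Notation}

We write $[k]=\{1,\dots,k\}$ and $\log=\log_2$. Our conventions are those
of~\cite{DW}. In asymptotic statements, including Theorem~\ref{thm:retrieval},
$\eps$ is fixed and $m$ is sufficiently large in terms of $\eps$. The constants
hidden by $\Oh(\cdot)$ do not depend on $\eps$. High probability means
probability $1-\Oh(1/m)$. A machine word has $\Omega(\log m)$ bits, and the usual
word operations, as well as parity, take constant time.

\subsection{Techniques and Their Sources}

From~\cite{DW} we take the solver and two observations about it, both proved
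again below: a row never leaves its block, and its entries outside earlier pivot
columns remain fair bits.

Counting sets of rows with sum zero is a standard approach to the rank of a
random matrix (see e.g.~\cite{Calkin}), and union bounds over intervals are
familiar from linear probing (see e.g.~\cite{PPR}). The way we truncate the union
bound in~\eqref{eq:truncate} is Gallager's device
$\min\{1,x\}\le x^\rho$~\cite{Gallager}, which is used in a similar,
interval-by-interval manner for random convolutional codes~\cite{Viterbi}.

The closest precedent for our cost bound is Zwick's recent proof of Knuth's
recurrence for linear probing~\cite[Theorem~4.1]{Zwick}. It removes one key in
order to make that key's hash value independent of the table, using an
observation that Zwick attributes to Poblete, Munro and Carlsson. The argument
also resembles the classical mean value derivation of the Pollaczek--Khinchine
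formula. Our point is that removal can be applied to the rows in Gauss
elimination itself, failing runs included, so that no reduction to hashing is
needed. None of the results mentioned here is used as a black box.

\section{Solving Random Band Systems}

Let $0<\eps<1$ and let $m,n,L$ be positive integers with $m\le(1-\eps)n$. The
random matrix $A$ over $\F_2$ has $n+L-1$ columns and $m$ independent rows
$a_1,\dots,a_m$. Row $i$ has a \emph{starting position} $s_i$, uniform in $[n]$,
and a \emph{block} of columns $B_i=\{s_i,\dots,s_i+L-1\}$. Its entries are
independent fair bits in $B_i$ and are $0$ elsewhere. We want to solve
$A\vec z=\vec b$ for a given $\vec b\in\F_2^m$.

\subsection{Proof Sketch}

The solver fails only if some rows sum to zero. The blocks of a minimal such set
cover an interval of columns. An interval typically has many more columns than
there are blocks inside it, which makes a zero sum covering it unlikely. There
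are at most $n^2$ intervals to consider.

For the cost, look at the stretch of columns from the starting position of a row
to its pivot. The row can only be added to rows that start in this stretch, and
there are at most $1-\eps$ of these per column on average. Conversely, apart from
two columns on average, the stretch consists of pivots of rows that were
candidates for being added to this row. So the average number $x$ of candidate
additions per row should satisfy $x\le(1-\eps)(x+2)$, which gives $x\le2/\eps$.
Deleting a row supplies the independence that makes this precise.

\subsection{The Gaussian Solver}\label{sec:solver}

The rows keep their original indices throughout. We write $i\prec k$ if
$s_i<s_k$, or if $s_i=s_k$ and $i<k$. The words ``earlier'' and ``later'' refer to
this order.\footnote{It is the order produced by stable sorting. Any other rule
for ties that ignores the bits in the blocks gives the sorted matrix the same
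distribution.} Algorithm \sgauss{} of~\cite{DW} is as follows.

\begin{enumerate}
\item Sort the equations by $\prec$.
\item For each row $i$, in this order, carry out \emph{round $i$}:
  \begin{enumerate}[(a)]
  \item If the current row $a_i$ is zero, stop with \textsc{Failure}. Otherwise
    let the \emph{pivot} $\piv_i$ be the column of its leftmost $1$.
  \item For each $k\succ i$ with $s_k\le\piv_i$, row $i$ \emph{visits} row $k$:
    if $a_{k,\piv_i}=1$, set $a_k\leftarrow a_k\oplus a_i$ and
    $b_k\leftarrow b_k\oplus b_i$.
  \end{enumerate}
\item Set $\vec z\leftarrow\vec0$. For each row $i$, in reverse order, set
  $z_{\piv_i}\leftarrow\langle a_i,\vec z\,\rangle\oplus b_i$. Return $\vec z$.
\end{enumerate}

The $1$'s of every row stay inside its block. Indeed, by induction, when $i$
visits $k$ the $1$'s of row $i$ lie in $\{\piv_i,\dots,s_i+L-1\}\subseteq B_k$.
It follows that after round $i$ all later rows, visited or not, have a $0$ in
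column $\piv_i$. This remains so, because from then on these rows are only added
to each other. Hence each assignment in step~3 satisfies equation $i$ and leaves
the later equations satisfied. Row additions preserve the rank and the set of
solutions. So \sgauss{} returns a solution unless it fails, and it can fail only
if the rows of $A$ are linearly dependent.

\begin{theorem}\label{thm:band}
Run \sgauss{} on the random matrix $A$ and an arbitrary right hand side $\vec b$.
\begin{enumerate}[\upshape(i)]\setlength\itemsep{0em}
\item The probability of failure is at most $n^2(1+\eps)^{1-L}$.
\item The expected number of row additions is at most $2m/\eps$, and each of them
  is confined to one block.
\item Let $n=\lceil m/(1-\eps)\rceil$ and
  $L=1+\lceil3(\log n)/\eps\rceil=\Oh((\log m)/\eps)$. Then the run succeeds with
  probability at least $1-1/m$, a row addition takes time $\Oh(1/\eps)$, and the
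  expected total time is $\Oh(m/\eps^2)$.
\end{enumerate}
\end{theorem}

\subsection{Bounding the Failure Probability}

\begin{lemma}\label{lem:rank}
The rows of $A$ are linearly dependent with probability at most
$n^2(1+\eps)^{1-L}$.
\end{lemma}

\begin{proof}
For an interval $I$ of at least $L$ columns, let $D_I$ be the event that some set
of rows sums to zero and has $I$ as the union of its blocks. If the rows are
dependent, take a minimal nonempty set of rows with sum zero. The union of its
blocks is an interval, since the rows to the left of a gap would sum to zero by
themselves. So one of the events $D_I$ occurs. There are
$\binom{n+1}{2}\le n^2$ of them, and it suffices to show
$\Pr[D_I]\le(1+\eps)^{1-L}$.

Let $N$ be the number of rows with $B_i\subseteq I$, and condition on the
starting positions. At most $2^N$ sets of rows have $I$ as the union of their
blocks. The sum of any such set is uniformly distributed on the columns of $I$,
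because each of these columns receives at least one fair bit and different
columns are independent. Therefore
\begin{equation}\label{eq:truncate}
  \Pr[D_I\mid s_1,\dots,s_m]\;\le\;\min\{1,\,2^{N-|I|}\}\;\le\;(1+\eps)^{N-|I|},
\end{equation}
where the last step holds for either sign of the exponent since
$1\le1+\eps\le2$.

Exactly $t=|I|-L+1$ starting positions put a block inside $I$, so $N$ is binomial
with parameters $m$ and $t/n$. Using $\eps(1-\eps)\le\ln(1+\eps)$ we get
\[
  \E\bigl[(1+\eps)^N\bigr]=(1+\eps t/n)^m\le\mathrm e^{\eps(1-\eps)t}\le(1+\eps)^t .
\]
Taking expectations in~\eqref{eq:truncate} gives
$\Pr[D_I]\le(1+\eps)^{t-|I|}=(1+\eps)^{1-L}$.
\end{proof}

\subsection{Bounding the Number of Visits}

Define the \emph{scan} of row $i$ as $W_i=\{s_i,\dots,\piv_i\}$. If row $i$ gets
no pivot, because the run fails in or before round $i$, let $W_i=\emptyset$. In
every run,
\begin{equation}\label{eq:visit}
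  i\text{ visits }k\quad\Longleftrightarrow\quad i\prec k\text{ and }s_k\in W_i .
\end{equation}
We keep $n$ and $L$ fixed and vary the number of rows. For a run on $r$
independent random rows, let $V_r$ be the expected number of visits and let
$T_r=\E\bigl[\sum_{i\in[r]}|W_i|\bigr]$ be the expected total length of the scans.
Each of these quantities bounds the other.

\begin{lemma}\label{lem:visits}
\textup{(i)} $T_r\le V_r+2r$ for $r\ge0$.\qquad
\textup{(ii)} $V_r\le\frac rn\,T_{r-1}$ for $r\ge1$.
\end{lemma}

\begin{proof}
(i) Fix a row $k$. Call a column of $B_k$ \emph{taken} if it is the pivot of an
earlier row, and \emph{free} otherwise. An earlier row whose pivot lies in $B_k$
visits $k$. So the number of taken columns in $W_k$ is at most the number of
visits to $k$, and it remains to show that $W_k$ contains at most $2$ free columns
in expectation.

Condition on all starting positions and on the rows earlier than $k$. This
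determines the values of these rows throughout the run, which columns are taken,
and whether round $k$ is reached. If it is not, then $W_k=\emptyset$. If it is,
condition also on the original entries of row $k$ in the taken columns. A visit to
$k$ inspects only a taken column. Hence, by induction over the visits, it is now
determined which rows are added to row $k$. At the start of round $k$, the entries
of row $k$ in the free columns are thus its original entries plus constants, so
they are independent fair bits. For $W_k$ to contain more than $j$ free columns,
the first $j$ of these bits must be $0$. The expected number of free columns in
$W_k$ is therefore at most $\sum_{j\ge0}2^{-j}=2$.

(ii) Fix a row $k$, and let $W_i'$, for $i\ne k$, be the scans obtained when
\sgauss{} is run with row $k$ deleted. The scan of a row depends only on that row
and the earlier ones, so $W_i'=W_i$ for all $i\prec k$. By~\eqref{eq:visit}, the
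number of visits to $k$ is at most the number of $i\ne k$ with $s_k\in W_i'$. Now
$s_k$ is uniform in $[n]$ and independent of the sets $W_i'$, which come from a
run on $r-1$ independent random rows. So the expected number of visits to $k$ is
at most
\[
  \sum_{i\ne k}\Pr[s_k\in W_i']\;\le\;\sum_{i\ne k}\frac{\E\bigl[|W_i'|\bigr]}{n}
  \;=\;\frac{T_{r-1}}{n}.
\]
Summing over the $r$ choices of $k$ proves the claim.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
(i) Failure implies that the rows are dependent, so Lemma~\ref{lem:rank} applies.

(ii) We have $T_0=0$, and Lemma~\ref{lem:visits} gives
\[
  T_r\le(1-\eps)\,T_{r-1}+2m\qquad\text{for }1\le r\le m .
\]
By induction, $T_r\le2m/\eps$ for all $r\le m$. Hence $V_m\le T_{m-1}\le2m/\eps$.
A visit causes at most one row addition, and we saw in Section~\ref{sec:solver}
that this addition stays within the block of the visited row.

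(iii) Since $1+\eps\ge2^\eps$ for $0<\eps<1$, the bound in~(i) is at most
$n^2\cdot n^{-3}\le1/m$. For large $m$ we have $n\le m^2$. So
$L=\Oh((\log m)/\eps)$, and step~1 takes time $\Oh(m)$ with radix sort. We store a
row as its starting position and the $L$ bits of its block, which fill
$\Oh(1/\eps)$ words. A row addition or an inner product then takes $\Oh(1/\eps)$
word operations, and step~3 takes time $\Oh(m/\eps)$. Searching for the pivots,
even bit by bit, takes expected time $\Oh(T_m+L)$, where $L$ accounts for a failing
round. The rows visited by a row directly follow it in sorted order, so all visits
are enumerated in expected time $\Oh(m+V_m)$. Together with the row additions, the
expected time is $\Oh(m/\eps^2)$.
\end{proof}

\begin{remark}
As in~\cite{DW}, the argument extends to any finite field $\F_q$. The blocks then
consist of uniform field elements, and a visit subtracts a suitable multiple of
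the visiting row. In Lemma~\ref{lem:rank}, take a nontrivial vanishing linear
combination of as few rows as possible, and count coefficient vectors instead of
sets. The middle term of~\eqref{eq:truncate} becomes $\min\{1,q^{N-|I|}\}$, which
obeys the same bound. In Lemma~\ref{lem:visits}(i), $2^{-j}$ improves to $q^{-j}$.
So parts (i) and (ii) of Theorem~\ref{thm:band} hold unchanged.
\end{remark}

\section{The Retrieval Data Structure}\label{sec:retrieval}

The step from linear systems to retrieval is the one made in~\cite{DW}. We include
it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:retrieval}]
Choose $n$ and $L$ as in Theorem~\ref{thm:band}(iii), with $\eps/3$ in place of
$\eps$. A fully random hash function $\U\to[n]\times\{0,1\}^L$ gives each key $x$
a starting position and $L$ bits, and thereby a row $a(x)$. The rows of the keys in
$S$ are distributed like the rows of $A$. Operation \construct{} runs \sgauss{} on
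the equations $\langle a(x),\vec z\,\rangle=f(x)$, $x\in S$, and stores $\vec z$.
Claims (i) and (ii) follow from Theorem~\ref{thm:band}(iii).

Since $1/(1-\eps/3)\le1+\eps/2$, the length of $\vec z$ is
$n+L-1\le(1+\eps/2)m+L$. For large $m$ this is at most $(1+\eps)m$, which
is~(iii). A \query{} for $x$ returns $\langle a(x),\vec z\,\rangle$, which equals
$f(x)$ if $x\in S$. It involves $L$ consecutive bits of $\vec z$, hence
$\Oh(1/\eps)$ consecutive words, and a constant number of operations per word. This
is~(iv).
\end{proof}

\section{Conclusion}

The theorem of Dietzfelbinger and Walzer follows from two elementary lemmas that
are independent of each other. The first bounds the probability of a linear
dependency and makes no reference to an algorithm. The second bounds the expected
work by deleting a row and makes no assumption on the block length. Together they
replace the hashing process, the couplings and both results from queuing theory,
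and they provide the direct proof asked for in~\cite{DW}.

We have not optimised the constants. Both bounds rely on a load below $1$. It
would be interesting to know whether the overloaded systems of bumped ribbon
retrieval~\cite{DHSW} admit an equally short analysis.

\end{document}
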